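\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\St{\mathfrak{St}}
\def\PSt{\mathfrak{PSt}}
\def\G{\mathfrak{G}}
\def\g{\mathfrak{g}}
\def\levi{\mathfrak{l}}
\def\Rel{\mathcal{R}}
\def\stilde{\tilde{s}}
\def\htilde{\tilde{h}}
\def\eps{\varepsilon}
\def\sset{\subseteq}
\def\pair#1#2{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Inv}{Inv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Minimal presentations of Kac--Moody groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Carbone presented the Steinberg and Kac--Moody groups of
simply laced hyperbolic type, over any commutative ring, by relations
involving at most two nodes of the Dynkin diagram. We give a
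presentation for an arbitrary generalized Cartan matrix. The additional
relations are indexed by explicit elements of the Weyl group. Apart from
the familiar exceptions caused by $\F_2$ and $\F_3$, none of them follows
from shorter ones, and none follows from the others provided that no
infinite bond has an entry $-1$. For symmetric matrices there are no
exceptions: over every nonzero ring, our relations form the unique
minimal set of Weyl orbits of Tits' relations that completes the
two-node relations to a presentation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
Tits \cite{Tits} attached to each generalized Cartan matrix $A$ and
commutative ring $R$ a Steinberg group $\St_A(R)$ and a Kac--Moody group
$\G_A(R)$. They are generated by root groups, one for each real root,
and each prenilpotent pair of roots contributes a family of commutator
relations, called its Chevalley relation. Outside finite type these
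pairs fall into infinitely many Weyl group orbits, and listing them is
impractical already for $E_{10}$ \cite{Allcock-prenilpotent}. So one
would like to know which of the relations are really needed.

Allcock and Carbone \cite{Allcock-Carbone} showed that for simply laced
hyperbolic $A$ one needs only the relations coming from subdiagrams with
at most two nodes. Allcock \cite[Thm.~1.1]{Allcock-amalgams} extended
this to $3$-spherical diagrams, to irreducible affine diagrams of
rank${}>2$, and to $2$-spherical diagrams under a mild condition on $R$.
The field case is due to Abramenko and M\"uhlherr
\cite{Abramenko-Muhlherr}; see \cite{Marquis-Muhlherr} for a stronger
result over valuation rings. All of this requires every rank two
subdiagram to be of finite type. For a large class of the remaining
diagrams, Abramenko and Gates \cite{Abramenko-Gates} proved that
infinitely many relations are needed over finite fields, by an argument
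that does not say which ones. In this paper we treat arbitrary diagrams,
and identify the necessary relations.

We write $I$ for the set of nodes, $a_{ij}$ for the entries of $A$, $W$
for the Weyl group, $s_i$ for its generators, and $m_{ij}$ for the order
of $s_is_j$. The bond between $i$ and $j$ is called {\it infinite\/} if
$m_{ij}=\infty$, that is, if $a_{ij}a_{ji}\geq4$. We follow the
conventions of \cite{Allcock-amalgams}, so $\St_A(R)$ includes the
relations that Morita and Rehmann \cite{Morita-Rehmann} added to Tits'
definition. The {\it pre-Steinberg group\/} $\PSt_A(R)$ is defined in
the same way, but keeping only the Chevalley relations of pairs that
span finite root systems. By \cite[Thm.~1.2]{Allcock-amalgams} it has an
explicit presentation, with generators $S_i$ and $X_i(t)$ for $i\in I$
and $t\in R$, whose relations each involve at most two nodes. For a unit
$r$ put $\stilde_i(r)=X_i(r)S_iX_i(1/r)S_i^{-1}X_i(r)$ and
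$\htilde_i(r)=\stilde_i(r)\stilde_i(-1)$. Then $\G_A(R)$ is the quotient
of $\St_A(R)$ by the relations
\begin{equation}
\label{eq-torus}
\htilde_i(r)\,\htilde_i(r')=\htilde_i(rr').
\end{equation}

Given $w\in W$ with a reduced word $s_{i_1}\cdots s_{i_n}$, where
$n\geq2$, we write $\Rel_w$ for the Chevalley relation of the roots
$\alpha_{i_1}$ and $s_{i_1}\cdots s_{i_{n-1}}\alpha_{i_n}$. It
prescribes the commutators
$$
\bigl[X_{i_1}(t),\,S\,X_{i_n}(u)\,S^{-1}\bigr],
\qquad\text{where }S=S_{i_1}\cdots S_{i_{n-1}}.
$$
We call $w$ a {\it bridge\/} if, in every reduced word for $w$, the first
two letters are joined by an infinite bond and so are the last two. The
first and last letters of a bridge are unique, so $\Rel_w$ does not
depend on the word.

Small quotients of $R$ make some finite bonds behave like infinite ones.
We call a bond {\it loose\/} over $R$ if it is infinite, or $m_{ij}=4$
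and $R$ maps onto $\F_2$, or $m_{ij}=6$ and $R$ maps onto $\F_2$ or
$\F_3$. An {\it $R$-bridge\/} is defined like a bridge, with loose bonds
in place of infinite ones. The two notions agree when no finite bond is
loose, for example when $A$ is symmetric.

\begin{theorem}[Presentation for arbitrary diagrams]
\label{thm-presentation}
Let $A$ be any generalized Cartan matrix and $R$ any commutative ring.
Then $\St_A(R)$ is the quotient of $\PSt_A(R)$ by the relations
$\Rel_w$, where $w$ varies over the $R$-bridges and one reduced word is
chosen for each. Adding \eqref{eq-torus} gives $\G_A(R)$.
\end{theorem}

A simply laced diagram has no $R$-bridges, and then this is the theorem
of \cite{Allcock-Carbone} and \cite{Allcock-amalgams}. Most of our work
goes into showing that the bridge relations cannot be dispensed with.
For this we sometimes assume that
\begin{equation}
\label{eq-star}
\tag{$*$}
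a_{ij}\leq-2\text{ whenever the bond between $i$ and $j$ is infinite.}
\end{equation}
This holds for all symmetric $A$. We will see that it makes $\Rel_w$ a
commutation relation for every bridge $w$.

\begin{theorem}[Independence of the relations]
\label{thm-independence}
Suppose $R$ is a nonzero commutative ring and $w$ is a bridge. Impose on
$\PSt_A(R)$ the relations \eqref{eq-torus}, together with any one of the
following sets of relations:
\begin{enumerate}
\item[(i)] the $\Rel_{w'}$ for all $w'\neq w$ of length at most that of $w$;
\item[(ii)] if $A$ satisfies \eqref{eq-star}, the $\Rel_{w'}$ for all
bridges $w'\neq w$;
\item[(iii)] if $A$ is symmetric, the Chevalley relations of all
prenilpotent pairs outside the $W$-orbit of the pair that defines
$\Rel_w$.
\end{enumerate}
Then $\Rel_w$ fails in the resulting group, already for $t=u=1$.
\end{theorem}

Together the two theorems give the following.

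\begin{corollary}[Minimal presentations]
\label{cor-minimal}
Let $R$ be a nonzero commutative ring. If $A$ satisfies \eqref{eq-star}
and no finite bond is loose over $R$, then no $\Rel_w$ can be omitted
from theorem~\ref{thm-presentation}.

If $A$ is symmetric, then $\St_A(R)$ has the presentation in
table~\ref{tab-symmetric}, and distinct bridges give distinct $W$-orbits
of prenilpotent pairs. The Chevalley relations of a set of orbits define
$\St_A(R)$ as a quotient of $\PSt_A(R)$ if and only if the set contains
the orbit of every bridge. The same holds for $\G_A(R)$, with
\eqref{eq-torus} imposed throughout.\qed
\end{corollary}

\begin{table}
\small
$$
\begin{array}{ll}
X_i(t)X_i(u)=X_i(t+u),\qquad S_i=\stilde_i(1)&\text{all }i\\[6pt]
S_i^2S_jS_i^{-2}=S_j^{(-1)^{a_{ij}}}&\text{all }i,j\\[2pt]
S_i^2X_j(t)S_i^{-2}=X_j\bigl((-1)^{a_{ij}}t\bigr)\\[2pt]
\htilde_i(r)X_j(t)\htilde_i(r)^{-1}=X_j(r^{a_{ij}}t)\\[2pt]
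\htilde_i(r)S_jX_j(t)S_j^{-1}\htilde_i(r)^{-1}=S_jX_j(r^{-a_{ij}}t)S_j^{-1}\\[6pt]
{}[S_i,S_j]=[S_i,X_j(t)]=[X_i(t),X_j(u)]=1&a_{ij}=0\\[6pt]
S_iS_jS_i=S_jS_iS_j,\qquad X_i(t)S_jS_i=S_jS_iX_j(t)&a_{ij}=-1\\[2pt]
{}[X_i(t),S_iX_j(u)S_i^{-1}]=1\\[2pt]
{}[X_i(t),X_j(u)]=S_iX_j(tu)S_i^{-1}\\[6pt]
{}[X_{i_1}(t),S\,X_{i_n}(u)\,S^{-1}]=1,\quad S=S_{i_1}\cdots S_{i_{n-1}}
&\text{bridges }s_{i_1}\cdots s_{i_n}
\end{array}
$$
\caption{Defining relations for $\St_A(R)$ when $A$ is symmetric. Here
$t,u\in R$ and $r$ is a unit. All lines but the last are Allcock's
presentation of $\PSt_A(R)$. Over $\Z$ the last line is a single relator
for each bridge.}
\label{tab-symmetric}
\end{table}

For example, take the Feingold--Frenkel diagram $A_1^{++}$, whose Weyl
group has generators $a,b,c$ with $m_{ab}=\infty$, $m_{bc}=3$ and
$m_{ac}=2$. The decomposition
$W=\langle a,c\rangle*_{\langle c\rangle}\langle b,c\rangle$ gives a list
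of its bridges. Start with an alternating word in $a$ and $b$ of
length${}\geq2$, and replace by $ac$ any set of $a$'s that are not among
the first two or the last two letters. At the other extreme, if every
bond is infinite then every element of length${}\geq2$ is a bridge.

The hypotheses in (ii) and (iii) cannot simply be dropped, as we show at
the end of the paper. We do not determine a minimal set of relations
when \eqref{eq-star} fails, beyond what (i) says, or when some finite
bond is loose. In the latter case theorem~\ref{thm-presentation} can be
wasteful, since Allcock needs no extra relations for $3$-spherical
diagrams. But loose finite bonds cannot be ignored. Bischof
\cite[Thm.~8.6]{Bischof-444} proved that Kac--Moody groups of type
$(4,4,4)$ over $\F_2$ are not finitely presented, although this diagram
has no bridges.

\medskip
Theorem~\ref{thm-presentation} is proved by the rank two reduction of
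\cite{Abramenko-Muhlherr} and \cite{Allcock-amalgams}, carried as far as
it will go. For theorem~\ref{thm-independence} we construct extensions
of the Kac--Moody group over a field in which $\Rel_w$ fails. The idea of
cutting a twin building along infinite bonds appears in
\cite{Abramenko-Gates}, and our proof of (i) is a winding number
argument in the spirit of \cite{Bux-Wortman}. Changing commutator
relations while keeping the rank two subgroups is an idea of Tits,
developed by Bischof (see \cite{Bischof-nonlinear} and its references).
There the new commutators lie in root groups, while ours lie in an
induced module. Part (iii) also uses Kashiwara's extremal weight modules.

\section{The presentation for Steinberg groups}
\label{sec-presentation}

\noindent
Let $\g$ be the Kac--Moody algebra over $\Q$, with generators $e_i,f_i$,
and let $\Phi$ be its set of real roots, with
$\pair{\alpha_j}{\alpha_i}=a_{ij}$. ``Root'' means real root, except in
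the phrase ``root of $\g$''. A root $\eps$ has a root vector $e_\eps$
and a root group $U_\eps=\{x_\eps(t)\}$. For $J\sset I$ we write $W_J$
and $\Phi_J$ for the corresponding subgroup and subsystem, and call $J$
spherical if $W_J$ is finite. The length of $w$ is $\ell(w)$, and
$\Inv(w)$ is the set of positive roots that $w^{-1}$ makes negative. For
a reduced word $s_{i_1}\cdots s_{i_n}$ it consists of the roots
$\beta_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$.

A pair of roots is prenilpotent just if some $W$-translate of it lies in
some $\Inv(w)$. We use the following standard facts; see
\cite[\S3]{Tits} and \cite[\S7.4]{Marquis}. For roots
$\alpha\neq\pm\beta$, the integers $\pair\alpha\beta$ and
$\pair\beta\alpha$ have the same sign, and the pair is prenilpotent
unless they are negative with product${}\geq4$. If it is prenilpotent
then every root of $\g$ in $\N\alpha+\N\beta$ is real. If $\Theta$ is a
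$W$-translate of some $\Inv(w)$, then the root groups of $\Theta$ and
their Chevalley relations present a nilpotent group $U_\Theta$, which is
the product of these root groups with unique factorization. Finally,
conjugation by $S_i$ in $\PSt_A(R)$ sends $U_\eps$ to $U_{s_i\eps}$ and
carries Chevalley relations to Chevalley relations.

The next lemma is well known \cite{Allcock-amalgams}. We include the
short proof.

\begin{lemma}
\label{lem-generation}
If $J=\{j,k\}$ is not loose over $R$, then $U_{\Phi_J^+}$ is generated by
$U_{\alpha_j}$ and $U_{\alpha_k}$.
\end{lemma}

\begin{proof}
By nilpotence it is enough to show that the abelianization, modulo these
two root groups, is trivial. This is clear for $A_1^2$ and $A_2$.
Otherwise let $a$ and $b$ be the short and long simple roots. For $B_2$,
with suitable signs, the Chevalley relations give
$x_{a+b}(tu)+x_{2a+b}(t^2u)=0$. Comparing the parameters $(t,u)$ and
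$(1,tu)$ shows that $x_{2a+b}$ vanishes on the ideal generated by all
$t^2-t$. This ideal is $R$, because $R$ has no quotient $\F_2$. Then
$x_{a+b}$ vanishes too. For $G_2$ the relations give $x_{3a+2b}=0$,
$x_{2a+b}(2R)=x_{3a+b}(3R)=0$ and
$x_{a+b}(tu)+x_{2a+b}(t^2u)+x_{3a+b}(t^3u)=0$. The same comparison shows
that $x_{2a+b}$ vanishes on the ideal generated by $2$ and all $t^2-t$,
and $x_{3a+b}$ on the ideal generated by $3$ and all $t^3-t$. Both ideals
are $R$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-presentation}]
Let $\Gamma$ be the quotient described in the theorem. Call a set
$\Theta$ as above {\it good\/} if all its Chevalley relations hold in
$\Gamma$, so that there is a homomorphism $U_\Theta\to\Gamma$. Translates
of good sets are good. We show by induction on $\ell(w)$ that $\Inv(w)$
is good, the case $\ell(w)\leq1$ being trivial.

Suppose $w$ is an $R$-bridge, with chosen word $s_{i_1}\cdots s_{i_n}$.
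The relation of $\beta_1$ and $\beta_n$ is $\Rel_w$. Every other pair
lies in $\Inv(ws_{i_n})$ or in $s_{i_1}\Inv(s_{i_1}w)$, so induction
applies.

Next suppose that some reduced word for $w$ ends with two letters
$J=\{j,k\}$ that do not form a loose bond. Let $w'$ be the shortest
element of $wW_J$, so $\ell(w')\leq\ell(w)-2$. Then $\Inv(w)$ lies in
$$
\Theta=\Inv(w')\cup w'\Phi_J^+,
$$
which is the inversion set of the longest element of $wW_J$. The roots
in $w'^{-1}\Inv(w')$ are negative and not supported on $J$. It follows
that $U_\Theta=U_{\Inv(w')}\rtimes U_{w'\Phi_J^+}$. The first factor maps
to $\Gamma$ by induction, and the second by the definition of $\PSt_A$.
The elements of the second factor whose conjugation action on the first
is respected by these maps form a subgroup. It contains $U_{w'\alpha_j}$
and $U_{w'\alpha_k}$, because $\Inv(w's_j)$ and $\Inv(w's_k)$ are good by
induction. By lemma~\ref{lem-generation} it is everything, so $\Theta$ is
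good.

The remaining case is that a reduced word begins with such a pair $J$.
Write $w=w_Jw'$ with $w'$ shortest in $W_Jw$, and apply the same argument
to $\Theta=\Phi_J^-\cup\Inv(w')$, which contains $w_J^{-1}\Inv(w)$. This
time the induction hypothesis is used for $s_jw'$ and $s_kw'$.
\end{proof}

\section{Cutting the Weyl group at infinite bonds}
\label{sec-cuts}

\noindent
We regard elements of $W$ as chambers, with $x$ adjacent to $xs_k$. A
root $\eps$ defines the half-space $D(\eps)=\{x:x^{-1}\eps>0\}$, which is
connected. If $\eps$ is positive then $D(-\eps)=\{x:\eps\in\Inv(x)\}$. A
node $k$ is a left descent of $x$ if $\alpha_k\in\Inv(x)$. The left
descents of any element form a spherical set.

Fix a node $i$. Let $K=K_i$ be the set of $k\neq i$ with $m_{ik}<\infty$,
and put $I_1=\{i\}$ and $I_2=I-K-I_1$. All bonds between $I_1$ and $I_2$
are infinite. So for $x\notin W_K$, the left descents of the shortest
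element of $W_Kx$ lie all in $I_1$ or all in $I_2$. Accordingly we put
$x$ in $\Omega_1$ or $\Omega_2$. This gives a partition
$W=\Omega_1\sqcup W_K\sqcup\Omega_2$, invariant under left multiplication
by $W_K$. We add a superscript $i$ when the node needs to be named.
Throughout this section $\{a,b\}=\{1,2\}$.

\begin{lemma}
\label{lem-cut}
\leavevmode
\begin{enumerate}
\item[(a)] If $x\in\Omega_a$ and $xs_k\notin\Omega_a$, then $xs_k\in W_K$
and $k\in I_a$. Hence no coset $xW_J$ with $J$ spherical meets both
$\Omega_1$ and $\Omega_2$.
\item[(b)] Let $\Phi_a$ be the set of roots $\eps$ with
$D(-\eps)\sset\Omega_a$. Then $\Phi^+=\Phi_1\sqcup\Phi_K^+\sqcup\Phi_2$,
and each $\Phi_a$ is $W_K$-invariant.
\item[(c)] If $k\in I_a$ then $\alpha_k\in\Phi_a$ and
$s_k\Phi_b\sset\Phi_a$.
\item[(d)] If $\eps\in\Phi_a$ and $\zeta\in\Phi_b$ then $\pair\zeta\eps<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
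Let $x'$ be the shortest element of $W_Kx$. By Deodhar's lemma, the
shortest element of $W_Kxs_k$ is $x'$ or $x's_k$. Every left descent of
the shorter of these two is a left descent of the longer. So
$xs_k\notin\Omega_a$ forces $x'=s_k$. A coset $xW_J$ is connected, so if
it meets both sides then $J$ meets both $I_1$ and $I_2$. This proves (a).
If $\eps$ is positive and not in $\Phi_K$, then $D(-\eps)$ is connected
and misses $W_K$, which gives (b). For (c), $D(-\alpha_k)$ contains
$s_k\in\Omega_a$, so $\alpha_k\in\Phi_a$. Therefore
$\Omega_b\sset D(\alpha_k)$ and
$s_k\Omega_b\sset D(-\alpha_k)\sset\Omega_a$. In (d), the sets $D(-\eps)$
and $D(-\zeta)$ are disjoint, so the pair is not prenilpotent.
\end{proof}

Let $\Lambda_i$ be the set of roots of the form $\alpha_i+\kappa$ with
$\kappa$ supported on $K_i$. It is $W_{K_i}$-invariant. It lies in
$\Phi_1^i$, because its roots are inversions of elements of
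$W_{K_i\cup\{i\}}$, and this group misses $\Omega_2^i$.

We will always write a bridge as $w=s_ivs_j$ with $\ell(w)=\ell(v)+2$.
The pair of roots defining $\Rel_w$ is the $s_i$-image of
$\{-\alpha_i,v\alpha_j\}$. The inverse of a bridge is a bridge, so each
statement below has a mirror image for $w^{-1}=s_jv^{-1}s_i$.

\begin{lemma}
\label{lem-bridge}
Let $s_ivs_j$ be a bridge. Then $v$ is the shortest element of
$W_{K_i}vW_{K_j}$, the coset $vW_{K_j\cup\{j\}}$ misses $\Omega_1^i$, and
both $\Inv(vs_j)$ and $v\Lambda_j$ lie in $\Phi_2^i$.
\end{lemma}

\begin{proof}
By the definition of a bridge, the left descents of $vs_j$, and hence of
$v$, lie in $I_2^i$. Similarly $v$ has no right descent in
$K_j\cup\{j\}$. This gives the first claim. It also shows that $vs_j$
lies in $\Omega_2^i$ and has no inversion in $\Phi_{K_i}$, so
$\Inv(vs_j)\sset\Phi_2^i$.

If $v\neq1$, every element of $vW_{K_j\cup\{j\}}$ inherits a left descent
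from $v$, so it lies in $\Omega_2^i$. If $v=1$ then
$i\notin K_j\cup\{j\}$. In both cases the coset misses $\Omega_1^i$.

For $\zeta\in\Lambda_j$, the root $v\zeta$ is positive and $D(-v\zeta)$
meets this coset, so $v\zeta\notin\Phi_1^i$. Also $v\zeta$ is the sum of
$v\alpha_j\in\Phi_2^i$ and some positive roots $v\alpha_k$ with
$k\in K_j$. So it is not supported on $K_i$.
\end{proof}

The next lemma is where \eqref{eq-star} enters. That entries $-1$ govern
the commutation of root groups goes back to Morita \cite{Morita} and
Billig--Pianzola \cite{Billig-Pianzola}.

\begin{lemma}
\label{lem-commute}
Assume \eqref{eq-star}, and let $\eps\in\Phi_a$ and $\zeta\in\Phi_b$.
Then $\pair\zeta\eps\leq-2$. Furthermore, if $\levi$ is the subalgebra
generated by the $e_k,f_k$ with $k\in K$, then the $\levi$-submodules of
$\g$ generated by $e_{-\eps}$ and $e_\zeta$ commute with each other.
\end{lemma}

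\begin{proof}
We first claim that if $\{k,l\}$ is an infinite bond and $\gamma$ is a
positive root with $p=\pair\gamma{\alpha_l}\geq1$, then
$q=\pair\gamma{\alpha_k}\leq-2$. A counterexample would satisfy
$$
p\geq1,\qquad p+q\geq0,\qquad (p,q)\neq(2,-2).
$$
Choose $(\gamma,k,l)$ satisfying these three conditions with $\gamma$ of
least height. Then $\gamma\neq\alpha_l$ by \eqref{eq-star}, so
$s_l\gamma$ is positive and lower. For the triple $(s_l\gamma,l,k)$ the
two numbers are $q+|a_{kl}|p$ and $-p$. Since $|a_{kl}|\geq2$, they
satisfy the same three conditions. This contradiction proves the claim.

Now we prove $\pair\zeta\eps\leq-2$, for both orders of $a$ and $b$, by
induction on the sum of the coefficients of $\eps^\vee$ at nodes outside
$K$. Applying an element of $W_K$ to both roots, we may suppose
$\pair\zeta{\alpha_k}\leq0$ for all $k\in K$. Some node $l$ has
$\pair\zeta{\alpha_l}>0$, and $l\in I_b$ by lemma~\ref{lem-cut}(d). By
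the claim, $\pair\zeta{\alpha_k}\leq-2$ for all $k\in I_a$. Lowering
$\eps$ by a simple reflection of $W_K$ cannot decrease $\pair\zeta\eps$.
So we may suppose that no such lowering is possible, and then
$n=\pair{\alpha_k}\eps$ is positive for some $k\in I_a$. If
$\eps=\alpha_k$ we are done. Otherwise $\eps'=s_k\eps$ is positive and
$\eps^\vee=\eps'^\vee+n\alpha_k^\vee$. If $\eps'\in\Phi_b$, apply
induction to $\eps'$ and $s_k\zeta\in\Phi_a$. If not, then
$\pair\zeta{\eps'}\leq0$, so $\pair\zeta\eps\leq-2n$.

Next we show that $\eta=\eps-\zeta$ is not a root of $\g$. If it were, it
would be real, since $\{\eps,-\zeta\}$ is prenilpotent. From
$\pair\eta\eps>0>\pair\eta\zeta$ and $\pair\eta\eta=2$ we get
$\pair\eps\eta=1$ and $\pair\zeta\eta=-1$. By the inequality just proved,
$\eta$ lies in neither $\pm\Phi_1$ nor $\pm\Phi_2$. So $\eta\in\Phi_K$.
But the reflection in $\eta$ sends $\eps$ to $\zeta$, contrary to
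lemma~\ref{lem-cut}(b).

Finally, choose $\zeta_0\in\Phi_b$ of least height such that $e_\zeta$
lies in the $\levi$-module generated by $e_{\zeta_0}$. Then
$\pair{\zeta_0}{\alpha_k}\leq0$ for all $k\in K$. We claim that
$[f_k,e_{\zeta_0}]=0$. Otherwise $\zeta_1=\zeta_0-\alpha_k$ is a positive
root, real because $\{\zeta_0,-\alpha_k\}$ is prenilpotent. Since
$\zeta_0$ is a positive combination of $\zeta_1$ and $s_k\zeta_1$, the
set $D(-\zeta_0)$ lies in $D(-\zeta_1)\cup D(-s_k\zeta_1)$, which forces
$\zeta_1\in\Phi_b$. By $\mathfrak{sl}_2$ theory $[e_k,e_{\zeta_1}]$ is a
nonzero multiple of $e_{\zeta_0}$, contradicting minimality.

So $e_\zeta$ lies in a lowest weight $\levi$-module generated by
$e_{\zeta_0}$. Likewise $e_{-\eps}$ lies in a highest weight module
generated by some $e_{-\eps_0}$ with $\eps_0\in\Phi_a$. The tensor
product of these modules is generated by $e_{-\eps_0}\otimes e_{\zeta_0}$.
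The bracket is an $\levi$-map that kills this generator, by the previous
step.
\end{proof}

In particular, under \eqref{eq-star} the relation $\Rel_w$ of a bridge
says that $U_{-\alpha_i}$ and $U_{v\alpha_j}$ commute. The last lemma of
this section will let us disturb one of these relations without touching
the others.

\begin{lemma}
\label{lem-unique}
Assume \eqref{eq-star}. Let $w=s_ivs_j$ and $w'=s_{i'}v's_{j'}$ be
bridges, let $x\in W$, and put $\alpha'=-x\alpha_{i'}$ and
$\beta'=xv'\alpha_{j'}$. If one of $\alpha',\beta'$ lies in $-\Lambda_i$
and the other in $v\Lambda_j$, then $w'=w$, $\alpha'\in-\Lambda_i$ and
$x\in W_{K_i}\cap vW_{K_j}v^{-1}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-bridge} for $w'$ gives $D(\alpha')\sset D(\beta')$. So we
cannot have $\alpha'$ positive and $\beta'$ negative. Thus
$\alpha'\in-\Lambda_i$ and $\beta'\in v\Lambda_j$. It follows that
$xs_{i'}\in D(\alpha')\sset\Omega_1^i$ and
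$xv's_{j'}\in D(-\beta')\sset\Omega_2^i$. By lemma~\ref{lem-cut}(a), $x$
lies in $\Omega_1^i$ or $W_{K_i}$.

Suppose $x\in\Omega_1^i$. A minimal gallery from $x$ to $xv's_{j'}$ then
passes from $zs_i$ to $z$ for some $z\in W_{K_i}$. Put
$\alpha''=-z\alpha_i$. Then $x\in D(\alpha'')$, and $x^{-1}\alpha''$ lies
in $\Inv(v's_{j'})\sset\Phi_2^{i'}$. Lemma~\ref{lem-commute} for the node
$i'$ gives $\langle\alpha',(\alpha'')^\vee\rangle\geq2$. On the other
hand $-z^{-1}\alpha'=\alpha_i+\kappa\in\Lambda_i$, so this number equals
$2+\pair\kappa{\alpha_i}$. Hence $\kappa$ is supported on nodes not
joined to $i$. The support of a root is connected, so $\kappa=0$ and
$\alpha'=\alpha''$. This is absurd, because $x\notin D(\alpha')$.

Therefore $x\in W_{K_i}$, and $i'=i$ by lemma~\ref{lem-cut}(a). The same
reasoning for $w^{-1}$, $w'^{-1}$ and $v^{-1}xv'$ gives
$v^{-1}xv'\in W_{K_j}$ and $j'=j$. So $v$ and $v'$ are both the shortest
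element of the same double coset, and $v'=v$.
\end{proof}

\section{Independence from shorter relations}
\label{sec-shorter}

\noindent
A nonzero ring maps onto a field $F$, so it suffices to prove
theorem~\ref{thm-independence} for $R=F$. We put $G=\G_A(F)$ and use its
twin $BN$-pair $(B^\pm,N)$, with torus $T$ and standard parabolic
subgroups $P_J^\pm$; see \cite{Abramenko-Brown} and \cite{Remy}. We
identify $x\in W$ with the chambers $xB^\pm$ of the standard twin
apartment. Then $U_\eps$ fixes the chambers $D(\eps)$ in $G/B^+$ and the
chambers $D(-\eps)$ in $G/B^-$. Let $L_J$ be the subgroup generated by
$T$ and the $U_\eps$ with $\eps\in\Phi_J$. Each part of the theorem is
proved by building a suitable extension of $G$ and applying the following
observation.

\begin{lemma}
\label{lem-lift}
Suppose $E\to G$ is a homomorphism with homomorphic sections over the
$L_J$, for $J$ spherical, that are compatible with inclusions. Then these
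sections define a homomorphism $\PSt_A(F)\to E$, and the relations
\eqref{eq-torus} hold in its image.
\end{lemma}

\begin{proof}
Send $S_i$ and $X_i(t)$ to their lifts over $L_{\{i\}}$. Each relation in
the presentation of \cite[Thm.~1.2]{Allcock-amalgams} either involves
only a spherical set of nodes, or describes how $S_i^2$ or $\htilde_i(r)$
conjugates a word in the generators at a single node $j$. These two
elements map to $T\sset L_{\{j\}}$. So every relation, including
\eqref{eq-torus}, can be checked in a single $L_J$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-independence}{\rm(i)}]
Write $w=s_ivs_j$. Define $f_+\colon G/B^+\to\Z$ to be $1$ on the cells
$B^+xB^+$ with $x\in\Omega_1^i$, and $0$ elsewhere. Define
$f_-\colon G/B^-\to\Z$ to be $1$ on the cells $vB^-xB^-$ with
$x\in\Omega_1^j$, and $0$ elsewhere. Call a pair $(\rho_+,\rho_-)$ of
residues {\it harmless\/} if for every $g\in G$, either $f_+$ is constant
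on $g\rho_+$ or $f_-$ is constant on $g\rho_-$.

Suppose a pair is not harmless. By lemma~\ref{lem-cut}(a), after a
translation $\rho_+$ contains an $i$-panel meeting $P_{K_i}^+/B^+$, and
$\rho_-$ contains a $j$-panel meeting $vP_{K_j}^-/B^-$. So one of the
codistances between chambers of $\rho_+$ and $\rho_-$ is $s_ixs_j$, with
$x\in W_{K_i}vW_{K_j}$. Lemma~\ref{lem-bridge} gives
$xs_j\notin\Omega_1^i$ and $x^{-1}\notin\Omega_1^j$, so
$\ell(s_ixs_j)=\ell(x)+2$. Hence $s_ixs_j$ equals $w$ or is longer than
$w$, and it involves every letter of $w$. We conclude that a pair is
harmless if all its codistances have length${}\leq\ell(w)$ and differ
from $w$. The translates of $(P_J^+/B^+,P_J^-/B^-)$ with $J$ spherical
are harmless too.

A {\it path\/} is a sequence in $G/B^+\times G/B^-$ in which each step
$(c,d)\to(c',d')$ changes just one entry, within a panel. Its
{\it area\/} is the function on $G$ given by
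$$
h\mapsto\sum_{\rm steps}f_+(hc)\bigl(f_-(hd')-f_-(hd)\bigr).
$$
We identify paths having the same endpoints and the same area. A closed
path in a harmless pair has area $0$. Put $o=(B^+,B^-)$, and let $E$ be
the group of pairs $(g,\gamma)$, where $\gamma$ is a path from $o$ to
$go$, with product $(g,\gamma)(g',\gamma')=(gg',\gamma\cdot g\gamma')$.
The kernel of $E\to G$ is a group of functions $m$ on $G$, on which $G$
acts by $(gm)(h)=m(hg)$.

We lift $L_J$ to $E$ by using paths inside $(P_J^+/B^+,P_J^-/B^-)$.
Lemma~\ref{lem-lift} then gives $\PSt_A(F)\to E$. A word in the $S_k$
maps to an element of $N$ together with a path in the twin apartment that
follows the diagonal. If $\delta$ is a path from $o$ to a point $z$, then
$\lambda_\delta(g)=(g,\delta\cdot(g\delta)^{-1})$ is a homomorphism from
the stabilizer of $z$ to $E$. Prolonging $\delta$ through points fixed by
$g$ does not change $\lambda_\delta(g)$.

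Now take a reduced word for an element $w'$ with $2\leq n=\ell(w')\leq\ell(w)$,
with prefixes $x_0=1,\dots,x_n=w'$ and roots $\beta_1,\dots,\beta_n$.
Consider the triangular grid of points $(x_p,x_q)$ with $p\leq q$, whose
corner is $z=(x_0,x_n)$. The group $U_{\beta_r}$ fixes the points with
$p<r\leq q$. It maps to $E$ by $\lambda_\delta$, where $\delta$ follows
the diagonal to $(x_{r-1},x_r)$. Each square of the grid lies in a pair
of panels whose codistances are consecutive subwords of our word, and
$w'$ itself occurs only for the corner square. So if $w'\neq w$ then all
these pairs are harmless, and all grid paths from $o$ to $z$ are
identified. Hence all the $U_{\beta_r}$ map to $E$ by a single
homomorphism $\lambda_\delta$, and $\Rel_{w'}$ holds in $E$.

If $w'=w$, the same applies away from the corner square. Let $\delta_1$
and $\delta_2$ be grid paths from $o$ that reach $z$ only at their ends,
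arriving from $(x_0,x_{n-1})$ and $(x_1,x_n)$ respectively. Write
$\lambda_1,\lambda_2$ for the corresponding lifts. Then $U_{\beta_r}$
maps by $\lambda_1$ if $r<n$, and by $\lambda_2$ if $r>1$. Also
$\lambda_2=m\lambda_1m^{-1}$, where $m$ is the area of the corner square:
$$
m(h)=\pm\bigl(f_+(hx_1)-f_+(hx_0)\bigr)\bigl(f_-(hx_n)-f_-(hx_{n-1})\bigr).
$$
Let $g=x_{\beta_1}(1)$ and $g'=x_{\beta_n}(1)$. Their commutator lies in
the group generated by $U_{\beta_2},\dots,U_{\beta_{n-1}}$, which they
normalize and which fixes the corner square. Since
$\lambda_2(g')=(m-g'm)\lambda_1(g')$, the relation $\Rel_w$ would give
$(g-1)(g'-1)m=0$. But the value of this function at $h$ is
$$
\pm\bigl(f_+(hgx_1)-f_+(hx_1)\bigr)\bigl(f_-(hg'x_{n-1})-f_-(hx_{n-1})\bigr).
$$
Take $h\in N$ over $s_i$. Then $hx_1=B^+$, and $hgx_1$ is another chamber
of its $i$-panel. Similarly $hx_{n-1}=vB^-$, and $hg'x_{n-1}$ is another
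chamber of its $j$-panel. So both factors equal $1$, and $\Rel_w$ fails.
\end{proof}

\section{Twisting a single relation}
\label{sec-twisting}

\noindent
The extension just constructed may violate relations longer than
$\Rel_w$. To avoid this we build a different one, by gluing together
extensions of stabilizers. Let $\mathcal P$ be the poset of pairs
$y=(y_+,y_-)$ of spherical residues in the two buildings, ordered by
inclusion. Let $Y$ be the subposet of pairs that meet the standard twin
apartment. For $y\in Y$ we also regard $y_\pm$ as finite subsets of $W$.
We write $G_y$ for the stabilizer of $y$, and $\Phi_y$ for the set of
roots $\eps$ such that $D(\eps)$ meets $y_+$ and $D(-\eps)$ meets $y_-$.
We need three standard facts.
\begin{enumerate}
\item[(B1)] The realizations of $\mathcal P$ and $Y$ are contractible
\cite[Ch.~12]{Abramenko-Brown}.
\item[(B2)] Each $G$-orbit in $\mathcal P$ meets $Y$ in exactly one
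$N$-orbit. This is the Birkhoff decomposition.
\item[(B3)] For $y\in Y$, the group $G_y$ is generated by $T$ and the
$U_\eps$ with $\eps\in\Phi_y$ \cite[\S6.3]{Remy}. The stabilizer of $y$
in $W$ is generated by the reflections in the roots of
$\Phi_y\cap-\Phi_y$.
\end{enumerate}

\begin{lemma}
\label{lem-glue}
Let $M$ be a $G$-module, and for each $y\in Y$ let $c_y$ be a $2$-cocycle
on $G_y$ with values in $M$. Suppose that $c_y(g,g')=0$ if $g$ or $g'$
lies in $N$, that $c_{y'}$ restricts to $c_y$ if $y\leq y'$, and that the
family is $N$-equivariant. Then there is an extension $E$ of $G$ by $M$,
with a homomorphic section $\nu$ over $N$ and sections $\lambda_y$ over
the $G_y$, such that
$$
\lambda_y(g)\lambda_y(g')=c_y(g,g')\lambda_y(gg'),\qquad
\nu(n)\lambda_y(g)\nu(n)^{-1}=\lambda_{ny}(ngn^{-1}).
$$
Furthermore $\lambda_{y'}$ extends $\lambda_y$ if $y\leq y'$, and
$\lambda_y=\nu$ on $N\cap G_y$.
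\end{lemma}

\begin{proof}
Let $\mathcal C$ be the category with object set $Y$ whose morphisms
$y\to y'$ are the $g\in G$ with $gy\leq y'$. By (B2) it is equivalent to
the analogous category built from $\mathcal P$. The classifying space of
the latter is the homotopy quotient of $\mathcal P$ by $G$, so it is a
$K(G,1)$ by (B1). Thus $H^2(G,M)\to H^2(\mathcal C,M)$ is an isomorphism.

By (B2), each morphism $g\colon y\to y'$ factors as $pn$, with
$p\in G_{y'}$, $n\in N$ and $ny\leq y'$. The factorization is unique up
to moving an element of $N\cap G_{y'}$ across. Given a second morphism
$g'=p'n'\colon y'\to y''$, put
$$
c(g',g)=c_{y''}(p',\,n'pn'^{-1}).
$$
This is well defined, because the cocycle identity gives
$c_y(pk,q)=c_y(p,kq)$ and $c_y(p,qk)=c_y(p,q)$ for $k\in N\cap G_y$. It
is a cocycle on $\mathcal C$: by compatibility and equivariance, the
identity for three composable morphisms reduces to the identity for
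$c_y$ at their final target. Hence there is an extension $E$ of $G$ by
$M$, and a lift $\theta(g)\in E$ for each morphism $g$, such that
$\theta(g')\theta(g)=c(g',g)\theta(g'g)$.

Note that $c(g',g)=0$ if $g$ or $g'$ lies in $N$. On the morphisms given
by $1\in G$, therefore, $\theta$ is an $M$-valued $1$-cocycle on $Y$.
Since $Y$ is simply connected, we can make it trivial by replacing
$\theta(g\colon y\to y')$ with $m_{y'}\theta(g)m_y^{-1}$, for suitable
$m_y\in M$. Then $\theta$ is unaffected by composition with these
morphisms. So $\nu(n)=\theta(n\colon y\to ny)$ does not depend on $y$,
because $Y$ is connected. Putting $\lambda_y(g)=\theta(g\colon y\to y)$
gives all the stated properties.
\end{proof}

For the rest of the paper we assume \eqref{eq-star}, except in the final
remark. Our cocycles will be cup products of two crossed homomorphisms,
one for each end of the bridge. Put
$\Psi_i=-\Phi_1^i\cup\Phi_{K_i}\cup\Phi_2^i$, and let $Q_i$ be the
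subgroup of $G$ generated by $T$ and the $U_\eps$ with $\eps\in\Psi_i$.

\begin{lemma}
\label{lem-crossed}
There are an $F[Q_i]$-module $V$ and a crossed homomorphism
$\chi\colon Q_i\to V$ that vanishes on $T$ and on $U_\eps$ for all
$\eps\in\Psi_i$ outside $-\Lambda_i$, but not on $x_{-\alpha_i}(1)$.
\end{lemma}

\begin{proof}
Take the irreducible $\g$-module whose highest weight is the fundamental
weight $\omega_i$, with highest weight vector $b$. Let $\mathcal V_\Z$ be
the lattice generated from $b$ by the divided powers of the $f_k$. Then
$G$ acts on $\mathcal V=\mathcal V_\Z\otimes F$. The {\it level\/} of the
weight $\omega_i-\sum n_k\alpha_k$ means $\sum_{k\notin K_i}n_k$. The
level $0$ part of $\mathcal V$ is $Fb$, and $L=L_{K_i}$ preserves levels.

Let $U^-$ be the group of operators on $\mathcal V$ generated by the
$L$-conjugates of the $U_{-\eps}$ with $\eps\in\Phi_1^i$. Define $U^+$
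similarly from the $U_\zeta$ with $\zeta\in\Phi_2^i$. These two groups
commute. To see this, write $l\in L$ as a product of elements
$x_{\pm\alpha_k}(r)$ and an element of $T$, which may be ignored, and
treat all parameters as indeterminates. Over $\Q$, the operator
$l\,x_{-\eps}(t)\,l^{-1}$ is the exponential of $t\,{\rm Ad}(l)e_{-\eps}$,
so it commutes with $x_\zeta(u)$ by lemma~\ref{lem-commute}. This is an
identity with coefficients in $\Z$, so it specializes to $F$.

Each $g\in Q_i$ therefore acts as $u^-lu^+$, with $u^\pm\in U^\pm$ and
$l\in L$. The three operators are unique, because $u^--1$ raises levels
and $u^+-1$ lowers them. Also $g\mapsto u^-l$ is a homomorphism. Let $V$
be the level $1$ part of $\mathcal V$, with $g$ acting as $l$ divided by
the scalar by which $l$ acts on $b$. Let $\chi(g)$ be the level $1$
component of $u^-b$. Then $\chi(gg')=\chi(g)+g\chi(g')$. The vanishing
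statements hold because every level $1$ weight has the form
$\omega_i-\alpha_i-\kappa$ with $\kappa$ supported on $K_i$. Finally
$\chi(x_{-\alpha_i}(1))=\pm f_ib$, which is nonzero since $e_if_ib=b$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-independence}{\rm(ii)}]
Write $w=s_ivs_j$, and put $\Lambda=-\Lambda_i$ and $\Lambda'=v\Lambda_j$.
Let $(V,\chi)$ be as in lemma~\ref{lem-crossed}. Let $(V',\chi')$ be
obtained from that lemma for the node $j$, by applying the Chevalley
involution and conjugating by a lift of $v$. Both are defined on the
group $H$ generated by $T$ and the $U_\eps$ with $\eps$ in
$$
\Psi=\Psi_i\cap(-v\Psi_j).
$$
Among these root groups, $\chi$ is nonzero only on those of $\Lambda$,
and $\chi'$ only on those of $\Lambda'$. Their cup product
$c(h,h')=\chi(h)\otimes h\chi'(h')$ is a $2$-cocycle on $H$ with values
in $M_0=V\otimes_FV'$. We set $M=F[G]\otimes_{F[H]}M_0$.

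Since $v$ is shortest in its double coset, Kilmoyer's theorem
\cite[Ch.~2]{Abramenko-Brown} gives $W_{K_i}\cap vW_{K_j}v^{-1}=W_C$ and
$\Phi_{K_i}\cap v\Phi_{K_j}=\Phi_C$. Here $C$ is the set of $k\in K_i$
such that $v^{-1}\alpha_k$ is a simple root of $\Phi_{K_j}$. The preimage
$N_C$ of $W_C$ in $N$ lies in $L_C\sset H$. Both $\chi$ and $\chi'$
vanish on it, so $c$ is $N_C$-invariant.

Call $y\in Y$ {\it active\/} if $\Phi_y$ meets both $\Lambda$ and
$\Lambda'$. This condition is $N_C$-invariant. We claim that an active $y$
has $\Phi_y\sset\Psi$. Indeed $\Lambda\sset-\Phi_1^i$ and
$\Lambda'\sset\Phi_2^i$, so $y_+$ meets $\Omega_1^i$ and $y_-$ meets
$\Omega_2^i$. By lemma~\ref{lem-cut}(a), $y_+$ misses $\Omega_2^i$ and
$y_-$ misses $\Omega_1^i$. So $\Phi_y$ contains no root of $-\Phi_2^i$ or
$\Phi_1^i$, which says that $\Phi_y\sset\Psi_i$. The mirror argument gives
$\Phi_y\sset-v\Psi_j$. By (B3) it follows that $G_y\sset H$ and
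$N\cap G_y\sset N_C$.

For $y\in Y$ and $g,g'\in G_y$ define
$$
c_y(g,g')=\sum_n\,n\otimes c(n^{-1}gn,\,n^{-1}g'n),
$$
summed over the cosets $nN_C$ such that $n^{-1}y$ is active. The sum is
finite. For if $x\in W$ is the image of such an $n$, then $y_+$ meets
$x\Omega_1^i$ and $y_-$ meets $x\Omega_2^i$. So a fixed finite connected
set of chambers containing $y_+$ and $y_-$ must meet $xW_{K_i}$. It meets
$xvW_{K_j}$ for the same reason, and these two cosets determine $xW_C$.

The $c_y$ form an $N$-equivariant family of cocycles, and vanish when an
argument lies in $N$. Suppose $y\leq y'$. If $n^{-1}y$ is active then so
is $n^{-1}y'$. If only $n^{-1}y'$ is active, then $\chi$ or $\chi'$
vanishes on the generators of $G_{n^{-1}y}$, hence on this whole group.
So $c_{y'}$ restricts to $c_y$, and lemma~\ref{lem-glue} gives an
extension $E$.

If $\Phi_y=-\Phi_y$ then no translate of $y$ is active, because $\Psi$
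contains no root of $-\Lambda$. So the $\lambda_y$ give compatible
homomorphic sections over the spherical $L_J$, and lemma~\ref{lem-lift}
gives $\PSt_A(F)\to E$. By equivariance, each root group $U_\eps$ maps to
$E$ by $\lambda_y$ for some $y$ with $\eps\in\Phi_y$. The set of all such
$y$ is connected, since half-spaces are, so any of them will do.
Therefore, if $g$ and $g'$ commute in $G$ and lie in the root groups of a
prenilpotent pair, the commutator of their lifts is
\begin{equation}
\label{eq-commutator}
c_y(g,g')-c_y(g',g),
\end{equation}
for any $y$ such that $\Phi_y$ contains the pair.

Apply this to the pair $\{-\alpha_{i'},v'\alpha_{j'}\}$ of a bridge
$w'=s_{i'}v's_{j'}$. A term of \eqref{eq-commutator} can be nonzero only
if $n^{-1}$ sends one of these roots to $\Lambda$ and the other to
$\Lambda'$. If $w'\neq w$ this never happens, by lemma~\ref{lem-unique},
so $\Rel_{w'}$ holds in $E$. If $w'=w$, take $g=x_{-\alpha_i}(1)$ and
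$g'=x_{v\alpha_j}(1)$. The same lemma leaves only the term
$1\otimes\bigl(\chi(g)\otimes g\chi'(g')\bigr)$, which is nonzero.
\end{proof}

For the last part we replace $M_0$ by a quotient. A weight vector in an
integrable module is {\it extremal\/} if each of its Weyl group
translates is killed by $e_k$ or $f_k$, for every $k$. We use the
following theorem of Kashiwara \cite[Prop.~8.2.2]{Kashiwara}, specialized
at $q=1$. If $A$ is symmetrizable and $\xi$ is any integral weight, then
there is an integrable $\g$-module $V(\xi)$ with a basis that contains an
extremal vector $u_\xi$ of weight $\xi$, and whose $\Z$-span is stable
under the divided powers of the $e_k$ and $f_k$.

\begin{proof}[Proof of theorem~\ref{thm-independence}{\rm(iii)}]
We keep the notation of the previous proof, and put $\alpha=-\alpha_i$,
$\beta=v\alpha_j$ and $\xi=\alpha+\beta$. For $k\in C$ we have
$\pair\alpha{\alpha_k}\geq0\geq\pair\beta{\alpha_k}$.

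First we pass to the top layers of $V$ and $V'$. Suppose $\eps\in\Psi$
lies in $v\Phi_{K_j}$ but not in $\Phi_C$. Then $D(\eps)$ meets
$vW_{K_j}$, which misses $\Omega_1^i$. So $\eps\in\Phi_2^i$, and $\eps$
and $v^{-1}\eps$ are positive. By the mirror argument, the roots of
$\Psi$ in $\Phi_{K_i}$ but not in $\Phi_C$ are negative. Let $V_C$ be the
quotient of $V$ by the weight spaces outside $\alpha+\Z\Phi_C$, and
define $V'_C$ likewise using $\beta$. What we have just shown implies
that these are $H$-modules, on which $U_\eps$ acts trivially for all
$\eps\in\Psi-\Phi_C$.

Let $\levi_C$ be the subalgebra generated by the $e_k,f_k$ with $k\in C$.
By construction, $V_C$ is the reduction of the lattice generated under
divided powers by a highest weight vector $b_\alpha$, in an integrable
$\levi_C$-module. Likewise $V'_C$ comes from a lowest weight vector
$b_\beta$. Over $\Q$, it follows from \cite[Cor.~10.4]{Kac} that the
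tensor product of these two modules is generated by the weight vector
$b_\alpha\otimes b_\beta$, subject only to the relations that
$$
f_k^{\,\pair\alpha{\alpha_k}+1}\qquad\text{and}\qquad
e_k^{\,-\pair\beta{\alpha_k}+1}\qquad(k\in C)
$$
annihilate it. The extremal vector $u_\xi$ satisfies these relations. So
there is an $\levi_C$-map $\pi$ to $V(\xi)$ with
$\pi(b_\alpha\otimes b_\beta)=u_\xi$. The tensor product of the two
lattices is generated by $b_\alpha\otimes b_\beta$ under divided powers.
Hence $\pi$ reduces to a map on $V_C\otimes V'_C$ that does not kill
$b_\alpha\otimes b_\beta$. Its kernel is stable under $L_C$, and so under
$H$. We replace $M_0$ by the image of this map, and construct $E$ exactly
as before. Then $\Rel_w$ still fails.

Every root in $\alpha+\Z\Phi_C$ lies in $W_C\alpha$. To see this, take
such a root $-(\alpha_i+\kappa)$ with $\kappa$ of least height in its
$W_C$-orbit. In terms of the invariant inner product,
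$2=(\alpha_i+\kappa)^2=2+\alpha_i\cdot\kappa+(\alpha_i+\kappa)\cdot\kappa$.
The last two terms are nonpositive, so $\alpha_i\cdot\kappa=0$, and
$\kappa=0$ because supports are connected. The same applies to $\beta$.
So on a root group, the image of $\chi$ in $V_C$ is zero unless the root
$\alpha'$ lies in $W_C\alpha$, when it consists of multiples of the Weyl
translate $b_{\alpha'}$ of $b_\alpha$. Similarly for $\chi'$.

We claim that $\pi(b_{\alpha'}\otimes b_{\beta'})=0$ unless
$(\alpha',\beta')\in W_C(\alpha,\beta)$. We may take $\alpha'=\alpha$ and
$\beta'=x\beta$, and we induct on the least length of such an $x\in W_C$.
For $x\neq1$ write $\beta'=s_k\beta''$, with $\beta''$ coming from a
shorter element and $n=-\langle\beta'',\alpha_k^\vee\rangle>0$. Since
$e_k$ kills $b_\alpha$,
$$
b_\alpha\otimes b_{\beta'}=\pm\frac{e_k^n}{n!}\,(b_\alpha\otimes b_{\beta''}).
$$
If $\pi(b_\alpha\otimes b_{\beta''})=0$ we are done. Otherwise, by
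induction, $(\alpha,\beta'')\in W_C(\alpha,\beta)$ and
$\pi(b_\alpha\otimes b_{\beta''})$ is extremal. Its weight has pairing
$\pair\alpha{\alpha_k}-n$ with $\alpha_k^\vee$. If
$\pair\alpha{\alpha_k}>0$ it is therefore killed by $e_k^n$. If
$\pair\alpha{\alpha_k}=0$ then $(\alpha,\beta')=s_k(\alpha,\beta'')$. This
proves the claim.

Now consider any prenilpotent pair outside the orbit of
$\{\alpha,\beta\}$. If it spans a finite root system then its Chevalley
relation holds already in $\PSt_A(F)$. Otherwise its roots have inner
product${}\geq2$, so their sum is not a root of $\g$ and the relation
says that the two root groups commute. Every term of
\eqref{eq-commutator} vanishes by the claim, so the relation holds
in~$E$.
\end{proof}

\begin{remark}
Here are examples showing that the hypotheses of (ii) and (iii) are
needed. In both, suppose $2$ is a unit of $R$.

Let $A$ have rank two with $a_{12}=-1$ and $a_{21}=-4$. All elements of
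length${}\geq2$ are bridges. The roots $\beta_1,\dots,\beta_4$ of the word
$s_1s_2s_1s_2$ are $\alpha_1$, $\alpha_1+\alpha_2$,
$3\alpha_1+4\alpha_2$ and $2\alpha_1+3\alpha_2$. The relation
$\Rel_{s_2s_1s_2}$ gives
$[x_{\beta_2}(t),x_{\beta_4}(u)]=x_{\beta_3}(\pm4tu)$, while
$\Rel_{s_1s_2}$ and $\Rel_{s_1s_2s_1s_2}$ say that $U_{\beta_1}$ commutes
with $U_{\beta_2}$ and $U_{\beta_4}$. So $\Rel_{s_1s_2s_1}$ follows from
the other three.

Now let $A$ have rank three, with $a_{12}=a_{21}=a_{31}=-2$, $a_{13}=-1$
and $a_{23}=0$, so that \eqref{eq-star} holds. In $\PSt_A(R)$ we have
$[x_{\alpha_3}(t),x_{-\alpha_1-\alpha_3}(u)]=x_{-\alpha_1}(\pm2tu)$, and
$U_{\alpha_3}$ commutes with $U_{\alpha_2}$. So $\Rel_{s_1s_2}$ follows
from the Chevalley relation of $\{-\alpha_1-\alpha_3,\alpha_2\}$, which
lies in a different orbit. Thus the presentation of
theorem~\ref{thm-presentation} is minimal for this diagram, but a bridge
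relation can be traded for another of Tits' relations.
\end{remark}

\end{document}
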